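\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\itm}[1]{\par\smallskip\noindent{\it (#1)}\ }

\begin{document}
\title{{\sc Stability of the sharp Nash inequality and of its dual form,
with optimal dependence on the dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen and Lieb found the sharp dual form of the Nash inequality and its
optimizers. We strengthen their inequality by a remainder term: in every
dimension $n$, the relative deficit is at least $\kappa/n$ times the squared
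relative distance to the optimizers, where $\kappa$ is an explicit absolute
constant. We prove the same for the Nash inequality itself, with the distance
measured in all three of its norms at once. The power $2$ and the order $1/n$
are optimal. For $n\geq2$ we also find the best constants near the optimizers,
in terms of zeros of Bessel functions, and show that they are approached
uniformly in $n$.
\end{abstract}

\centerline{Key Words: Nash inequality, stability, duality, infimal convolution.}

\section{Introduction}

The subject of this paper is the following inequality for real functions
$g\in L^2(\R^n)$, $n\geq1$:
\begin{equation}\label{intro}
L_n\|g\|_2^{\frac{2n+4}{n+4}}\left(1-\frac\kappa n\,d_*(g)^2\right)\ \geq\
\inf_{h\in L^2}\left\{\frac12\|(-\Delta)^{-1/2}(g-h)\|_2^2+\|h\|_\infty\right\}
=:\G(g)\ .
\end{equation}
With $\kappa=0$ this is the sharp dual Nash inequality of Carlen and Lieb
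\cite[Theorem 2.1]{CLi}, and $d_*(g)$ is the relative $L^2$ distance from $g$
to its optimizers. We prove \eqref{intro} with $\kappa=10^{-14}$, and show that
it fails for every $n\geq2$ if $\kappa>4$. We obtain a corresponding remainder
in the {\em Nash inequality} \cite{Na},
\begin{equation}\label{nash}
\|f\|_2^{2+\frac4n}\leq C_n\|\nabla f\|_2^2\,\|f\|_1^{\frac4n}\ ,
\end{equation}
whose sharp constant and optimizers are due to Carlen and Loss \cite{CLo}; see
\cite{BDS} for another proof.

The model for such results is the theorem of Bianchi and Egnell \cite{BE} on
the Sobolev inequality. Its constant comes from a compactness argument. An
explicit constant of the optimal order $1/n$ was obtained by Dolbeault,
Esteban, Figalli, Frank and Loss \cite{DEFFL}, and this has recently been
extended to the $L^p$ Sobolev inequality \cite{ZZ} and to
Caffarelli--Kohn--Nirenberg inequalities \cite{LW}. Among the
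Gagliardo--Nirenberg--Sobolev inequalities with three norms, stability is known
for the family that is dual to a Schr\"odinger eigenvalue bound \cite{CFL}, and
for the Del Pino--Dolbeault family \cite{CF,Se,Ng,BDNS}. Neither family
contains \eqref{nash}. Cheng and Lu \cite[Lemma 4.1]{ChL} proved coercivity of
the second variation of \eqref{nash} in angular momentum two, for a geometric
application. We know of no earlier quantitative bound on the distance to the
optimizers of \eqref{nash} or of its dual, even for fixed $n$ and with an
unspecified constant.

Two parts of our plan are borrowed. The passage from a local to a global
estimate along a continuous path of rearrangements is an idea of Christ
\cite{Ch}, used also in \cite{DEFFL}. The transfer of stability through a
Legendre transform follows \cite{CFL,Ca}.

The local estimate needs a different argument. The optimizers are supported in
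balls, and the $L^1$ norm is not differentiable at them. Formally, the second
variation is a Dirichlet problem in the ball, but an actual perturbation need
not vanish outside it. We write the perturbation as the sum of a Dirichlet
function and a nonnegative function of small mass. The first is controlled by
a spectral gap, and the second by the sharp Nash inequality itself. Neither
bound deteriorates as $n$ grows.

\section{The Nash inequality and its dual, with remainders}\label{sec2}

Let $B$ be the unit ball, and let $j_\alpha$ be the first positive zero of the
Bessel function $J_\alpha$. Put
\[
\nu=\frac n2\ ,\qquad N=\nu+1\ ,\qquad
\lambda_0=j_{\nu-1}^2\ ,\qquad\lambda=j_\nu^2\ ,\qquad\Lambda=j_{\nu+1}^2\ .
\]
With $\psi(r)=r^{1-\nu}J_{\nu-1}(j_\nu r)$, define $U(x)=1-\psi(|x|)/\psi(1)$
on $B$ and $U=0$ elsewhere. Then $U$ is radially decreasing, positive in $B$,
of class $C^{1,1}$, and $-\Delta U=\lambda(U-1_B)$ on $\R^n$. Testing this
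equation with $1$, $U$ and $x\cdot\nabla U$ gives
\[
\|U\|_1=|B|\ ,\qquad\|U\|_2^2=N|B|\ ,\qquad\|\nabla U\|_2^2=\lambda\nu|B|\ .
\]
The theorem of \cite{CLo} says that \eqref{nash} holds on $H^1\cap L^1$ with
$C_n=N^{1+2/n}/(\lambda\nu|B|^{2/n})$, with equality on
\[
\M=\{aU(b(\cdot-y)):\ a\in\R,\ b>0,\ y\in\R^n\}\ .
\]
The optimizer $\widehat g$ of \cite{CLi} is $\lambda U/|B|$. The sharp dual
constant and the set of dual optimizers are given by
\begin{equation}\label{Ln}
L_n\|\widehat g\|_2^{\frac{2n+4}{n+4}}=\frac{(N+1)\lambda}{2|B|}\ ,\qquad
\M_*=\{\pm b^{n+2}\widehat g(b(\cdot-y)):\ b>0,\ y\in\R^n\}\ .
\end{equation}
For nonzero real $f\in H^1\cap L^1$ and $g\in L^2$, define the deficits and
distances
\begin{align*}
\delta(f)&=\frac{C_n\|\nabla f\|_2^2\|f\|_1^{4/n}}{\|f\|_2^{2+4/n}}-1\ ,&
d(f)&=\inf_{u\in\M}\frac{\|f-u\|_2}{\|f\|_2}\ ,\\
\delta_*(g)&=1-\frac{\G(g)}{L_n\|g\|_2^{(2n+4)/(n+4)}}\ ,&
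d_*(g)&=\inf_{u\in\M_*}\frac{\|g-u\|_2}{\|g\|_2}\ .
\end{align*}
Both distances are at most $1$. Finally, let $\kappa=10^{-14}$ and
\[
\Gamma_n^*=\frac{n+2}{n+4}\left(1-\frac{j_{n/2}^2}{j_{n/2+1}^2}\right),\qquad
\Gamma_n=\frac{n+2}{n}\left(\frac{j_{n/2+1}^2}{j_{n/2}^2}-1\right).
\]
Lemma~\ref{bessel} below gives $\frac1{n+4}\leq\Gamma_n^*\leq\frac4{n+4}$ and
$\frac2n\leq\Gamma_n\leq\frac4n$.

\begin{thm}[\bf Stability of the dual Nash inequality]\label{dual}
Let $n\geq1$.
\itm1 For all nonzero $g\in L^2(\R^n)$,\ \
$\delta_*(g)\geq\dfrac\kappa n\,d_*(g)^2$.
\itm2 For each $\varepsilon\in(0,1)$ there is a $d_0>0$, independent of $n$,
such that $\delta_*(g)\geq(1-\varepsilon)\Gamma_n^*\,d_*(g)^2$ whenever
$d_*(g)\leq d_0$.
\itm3 The power $2$ cannot be lowered in any dimension. For $n\geq2$,
$\Gamma_n^*$ cannot be replaced by a larger number, and hence the order $1/n$
in (1) is optimal.
\end{thm}

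\begin{thm}[\bf Stability of the Nash inequality]\label{primal}
Let $n\geq1$.
\itm1 For all nonzero $f\in H^1(\R^n)\cap L^1(\R^n)$,
\[
\delta(f)\geq\frac\kappa n\,\inf_{u\in\M}\left\{
\frac{\|\nabla(f-u)\|_2^2}{\|\nabla f\|_2^2}+\frac{\|f-u\|_2^2}{\|f\|_2^2}
+\frac{\|f-u\|_1^2}{\|f\|_1^2}\right\}.
\]
\itm2 For each $\varepsilon\in(0,1)$ there is a $d_0>0$, independent of $n$,
such that $\delta(f)\geq(1-\varepsilon)\Gamma_n\,d(f)^2$ whenever
$d(f)\leq d_0$.
\itm3 The power $2$ and the order $1/n$ in (1) are optimal, even if only one
of the three terms is kept. For $n\geq2$, $\Gamma_n$ cannot be replaced by a
larger number.
\end{thm}

The theorems are proved in Section~\ref{sec5}. In the rest of this section we
express both deficits through one quadratic form.

The functional $\G$ is convex and nonnegative on $L^2$. It is bounded on
bounded sets, as one sees by taking for $h$ the part of $g$ with frequencies
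in $B$. Hence it is continuous and equals its double Legendre transform. The
Legendre transform of an infimal convolution is the sum of the transforms, so
\begin{equation}\label{sup}
\G(g)=\sup\left\{\int fg\,{\rm d}x-\frac12\|\nabla f\|_2^2\ :\
f\in H^1,\ \|f\|_1\leq1\right\}.
\end{equation}
We may require $\|f\|_1=1$ here. Indeed, the missing mass can be supplied by
adding a bounded multiple of $b^nU(bx)$, which tends to zero in $H^1$ as
$b\to0$.

{\em From now on, all integrals and norms refer to the measure
${\rm d}x/|B|$.} Define
\[
m(v)=\frac{\|v\|_2^2}N\ ,\qquad
q(v)=\frac{\|\nabla v\|_2^2}\lambda-\|v\|_2^2\ ,\qquad
Q(v)=q(v)+\|v\|_1^2\ .
\]
Then $\|U\|_1=m(U)=1$, and the bilinear form associated with $q$ satisfies
\begin{equation}\label{EL}
q(U,v)=-\int_Bv\qquad(v\in H^1)\ .
\end{equation}
The definition of $\delta$ becomes
\begin{equation}\label{delta}
\frac{\|\nabla v\|_2^2}{\lambda}
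=\nu\,(1+\delta(v))\,m(v)\left(\frac{m(v)}{\|v\|_1^2}\right)^{1/\nu}.
\end{equation}
In particular,
\begin{equation}\label{Qdelta}
Q(f)=\nu\,\delta(f)\qquad\text{if}\quad\|f\|_1=m(f)=1\ .
\end{equation}
Since $\delta\geq0$ and $\nu x^{1/\nu}\geq\nu+\log x\geq N+s-e^s/x$ for $x>0$,
\eqref{delta} also yields an inequality in which the dimension no longer
appears:
\begin{equation}\label{log}
q(v)\geq s\,m(v)-e^s\|v\|_1^2\qquad(s\in\R,\ v\in H^1\cap L^1)\ .
\end{equation}
The case $s=0$ says that $Q\geq0$.

The quantities $\delta_*$ and $d_*$ are invariant under
$g\mapsto b^{n+2}g(b\,\cdot)$, so we may assume that $g=\lambda G/|B|$ with
$m(G)=1$. Replace $f$ by $f/|B|$ in \eqref{sup}, and note that
$2\langle f,G\rangle-\lambda^{-1}\|\nabla f\|_2^2=N-Nm(f-G)-q(f)$. By
\eqref{Ln},
\begin{equation}\label{dualQ}
(N+1)\,\delta_*(g)=\inf\left\{Nm(f-G)+Q(f)\ :\ f\in H^1,\ \|f\|_1=1\right\}.
\end{equation}

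We shall measure distances with the norm
\[
\tn v^2=\frac{\|\nabla v\|_2^2}{\lambda\nu}+m(v)+\|v\|_1^2\ ,
\]
whose first term satisfies
\begin{equation}\label{grad}
\frac{\|\nabla v\|_2^2}{\lambda\nu}=\frac{q(v)+Nm(v)}\nu
\leq2\max\{q(v),0\}+3m(v)\ .
\end{equation}

\section{A spectral gap for functions with little mass outside the ball}

Let $\gamma=N(\Lambda/\lambda-1)$, so that
\begin{equation}\label{Gammas}
\Gamma_n=\frac\gamma\nu\ ,\qquad(N+1)\Gamma_n^*=\frac{N\gamma}{N+\gamma}\ .
\end{equation}
Let $\mu_1=\lambda_0<\mu_2<\cdots$ be the radial Dirichlet eigenvalues of
$-\Delta$ in $B$, with normalized eigenfunctions $\phi_k$. (For $n=1$, radial
means even.) The interlacing of Bessel zeros gives $\mu_1<\lambda<\mu_2$. From
$\mu_k\int\phi_k=-n\phi_k'(1)$ and Rellich's identity $n\phi_k'(1)^2=2\mu_k$ we
have
\begin{equation}\label{coef}
\left(\int_B\phi_k\right)^2=\frac{2n}{\mu_k}\ .
\end{equation}

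\begin{lm}[\bf Bounds on the eigenvalues]\label{bessel}
For all $n\geq1$,
\[
1\leq\gamma\leq2\ ,\qquad\frac\lambda{\lambda_0}\leq1+\frac4n\ ,\qquad
\lambda-\lambda_0\geq\frac{4n}5\ ,\qquad\sqrt\lambda\leq\pi n\ .
\]
\end{lm}

\begin{proof}
Let $\ell_d=j_{d/2-1}^2$ be the first Dirichlet eigenvalue of the unit ball in
$\R^d$. Then
\begin{equation}\label{ratio}
1+\frac2d\leq\frac{\ell_{d+2}}{\ell_d}\leq1+\frac4d\ .
\end{equation}
Since $\ell_{d+2}$ is the second eigenvalue of the same ball, the upper bound
is the Payne--P\'olya--Weinberger inequality \cite{PPW,Th}. For the lower
bound, the ground state $\phi$ in dimension $d$ is decreasing, so
$-r^{d-1}\phi'=\ell_d\int_0^rs^{d-1}\phi\,{\rm d}s\geq\ell_dr^d\phi/d$. Thus
\[
-\phi''-\frac{d+1}r\phi'=\ell_d\phi-\frac2r\phi'
\geq\Big(1+\frac2d\Big)\ell_d\,\phi\ ,
\]
and we integrate against the ground state in dimension $d+2$.

Taking $d=n+2$ and $d=n$ in \eqref{ratio} gives the first two claims. By
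\eqref{coef}, $\lambda_0\geq2n$, so $\lambda-\lambda_0\geq2\lambda_0/n\geq4$.
Also $\lambda-\lambda_0\geq n-1$, because $\lambda$ is the lowest eigenvalue in
angular momentum one, where the centrifugal term is $(n-1)/r^2$. The third
claim follows. Finally, \eqref{ratio} gives
$\sqrt{\ell_{d+2}}/(d+2)\leq\sqrt{\ell_d}/d$. As $\sqrt{\ell_3}=\pi$ and
$\sqrt{\ell_4}=j_1<4$, we get $\sqrt\lambda\leq\pi(n+2)/3\leq\pi n$.
\end{proof}

Functions in $H^1_0(B)$ are extended by zero. Let $X$ be the span of
$\partial_1U,\dots,\partial_nU$, which is the Dirichlet eigenspace for the
eigenvalue $\lambda$. Let $P$ be the orthogonal projection of $L^2(\R^n)$ onto
$X^\perp$. The next lemma is a standard computation for the ``twisted''
Dirichlet problem; compare \cite{FH}.

\begin{lm}[\bf The gap in the ball]\label{gap}
If $w\in H^1_0(B)$ and $\int w=0$, then $q(w)\geq\gamma\,m(Pw)$.
\end{lm}

\begin{proof}
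Decompose $w$ into spherical harmonics. In angular momentum $l\geq1$ the
eigenvalues are the squares of the positive zeros of $J_{\nu-1+l}$. By
interlacing, all are at least $\Lambda$, except for the eigenvalue $\lambda$
on $X$, where $q$ vanishes.

Now let $k^2$ be the minimum of $\|\nabla w\|_2^2/\|w\|_2^2$ over radial
$w\in H^1_0(B)$ of mean zero. For a minimizer, $-\Delta w-k^2w$ is constant.
Thus $w$ is a constant plus a nonzero multiple of $r^{1-\nu}J_{\nu-1}(kr)$, and
the mean of the latter over $B$ must equal its boundary value. This says that
$2\nu J_\nu(k)/k=J_{\nu-1}(k)$, that is, $J_{\nu+1}(k)=0$. Hence
$k^2\geq\Lambda$.
\end{proof}

We now remove the boundary condition. For $T\geq8$ and $0<\theta\leq1/100$,
put
\[
\gamma'=(1-\theta)\gamma\ ,\qquad
\gamma_{T,\theta}=\frac{\gamma'T-25/4}{T+\gamma'+5}\ .
\]
Then $0.119\leq\gamma_{T,\theta}\leq2$, and $\gamma_{T,\theta}-\gamma\to0$
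uniformly in $n$ as $T\to\infty$ and $\theta\to0$.

\begin{lm}[\bf The gap without a boundary condition]\label{key}
Let $v\in H^1(\R^n)\cap L^1(\R^n)$ satisfy $\int v=0$ and $v\geq0$ outside
$B$. Let $\tau$ be the mean of $v$ over $\partial B$, and let
$S=\int_{B^c}v+\frac{25}2\tau$. Then
\begin{align}
q(v)&\geq\gamma_{T,\theta}\,m(v)-\tfrac92\,m(v-Pv)-(e^T+2/\theta)S^2\ ,
\label{key1}\\
\|v\|_1^2&\leq64\left(q(v)+\tfrac52m(v)+2S^2\right).\label{key2}
\end{align}
\end{lm}

\begin{proof}
Let $\mu=\lambda_0-\frac14(\lambda-\lambda_0)$ and $t=N(1-\mu/\lambda)$. By
Lemma~\ref{bessel}, $0<t=\frac54N(1-\lambda_0/\lambda)\leq\frac52$. Since
$\mu<\lambda_0$, the form
\[
\A(w)=q(w)+t\,m(w)=\lambda^{-1}\left(\|\nabla w\|_2^2-\mu\|w\|_2^2\right)
\]
is coercive on $H^1_0(B)$. We can therefore write $v=v_0+v_1$, where
$v_0\in H^1_0(B)$ and $\A(v_1,w)=0$ for all $w\in H^1_0(B)$. Then
\begin{equation}\label{split}
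\A(v)=\A(v_0)+\A(v_1)\ .
\end{equation}
The negative part of $v_1$ lies in $H^1_0(B)$. Using it as $w$ shows that
$v_1\geq0$.

We first bound $\sigma:=\|v_1\|_1$. For $z\notin\{\mu_k\}$, let $\chi_z$ be the
radial solution of $-\Delta\chi_z=z\chi_z$ in $B$ with boundary value $1$.
Expanding $\chi_z-1$ in the $\phi_k$ and using \eqref{coef}, we find
\[
\int_B\chi_z=\sum_{k\geq1}\frac{2n}{\mu_k}\Big(1+\frac z{\mu_k-z}\Big)
=\sum_{k\geq1}\frac{2n}{\mu_k-z}\ .
\]
The function $\chi_\lambda=1-U$ has integral zero over $B$, so
$\sum_{k\geq2}(\mu_k-\lambda)^{-1}=(\lambda-\lambda_0)^{-1}$. Consequently,
\begin{equation}\label{chi}
\int_B\chi_\mu=\sum_{k\geq1}\frac{2n}{\mu_k-\mu}
\leq\frac{2n}{\lambda_0-\mu}+\frac{2n}{\lambda-\lambda_0}
=\frac{10n}{\lambda-\lambda_0}\leq\frac{25}2\ .
\end{equation}
The spherical average of $v_1$ equals $\tau\chi_\mu$ in $B$, and $v_1=v$
outside $B$. Hence $\sigma\leq S$.

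Since $\int v_0=-\sigma$, Lemma~\ref{gap} applies to $v_0+\sigma U$. With
\eqref{EL} it gives
\[
q(v_0)+\sigma^2=q(v_0+\sigma U)\geq\gamma\,m(Pv_0+\sigma U)
\geq\gamma'm(Pv_0)-\gamma(\theta^{-1}-1)\sigma^2\ .
\]
Thus $q(v_0)\geq\gamma'm(Pv_0)-2\sigma^2/\theta$. We apply \eqref{log} to
$v_1$ with $s=T$, and obtain from \eqref{split}
\begin{align*}
\A(v)+(e^T+2/\theta)\sigma^2&\geq(t+\gamma')\,m(Pv_0)+(t+T)\,m(v_1)\\
&\geq\frac{(t+\gamma')(t+T)}{2t+\gamma'+T}\,m(Pv)
=\Big(t+\frac{\gamma'T-t^2}{2t+\gamma'+T}\Big)m(Pv)\ .
\end{align*}
The second step uses $\|Pv\|_2\leq\|Pv_0\|_2+\|v_1\|_2$ and the Schwarz
inequality. The last fraction is at least $\gamma_{T,\theta}$. Now
\eqref{key1} follows from $m(Pv)=m(v)-m(v-Pv)$ and
$t+\gamma_{T,\theta}\leq\frac92$.

For \eqref{key2}, expand $|v_0|$ in Dirichlet eigenfunctions. By the Schwarz
inequality, \eqref{coef}, \eqref{chi} and $\lambda\leq5\lambda_0$,
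\[
\|v_0\|_1^2\leq\lambda\,\A(|v_0|)\sum_{k\geq1}\frac{2n}{\mu_k(\mu_k-\mu)}
\leq63\,\A(v_0)\ .
\]
Therefore $\|v\|_1^2\leq(\|v_0\|_1+\sigma)^2\leq64(\A(v_0)+\sigma^2)$.
Finally, $\A(v_1)\geq-\sigma^2$ because $Q(v_1)\geq0$, so
$\A(v_0)\leq\A(v)+\sigma^2$.
\end{proof}

\section{Functions with small deficit}

For $f\geq0$ in $L^2$, define
\[
D(f)=\min_{y\in\R^n}m\big(f-U(\cdot-y)\big)\ .
\]
The minimum exists because $y\mapsto\langle f,U(\cdot-y)\rangle$ is
continuous, nonnegative, and vanishes at infinity. The functional $D$ is
continuous in the $L^2$ norm.

\begin{lm}[\bf The local estimate]\label{local}
Let $f\in H^1$, $f\geq0$ and $\|f\|_1=1$. Write $Q=Q(f)$ and $D=D(f)$, and let
$y$ attain the minimum. Put $K=169\,\theta^{-2}(e^T+2/\theta)$.
\itm1 If $K\big(Q+4D+D\log(1/D)\big)\leq2$, then
$(\gamma_{T,\theta}-5\theta)D\leq(1+3\theta)Q$.
\itm2 If $Q\leq10^{-13}$ and $D\leq10^{-11}$, then $D\leq15\,Q$ and
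$\tn{f-U(\cdot-y)}^2\leq2700\,Q$.
\end{lm}

\begin{proof}
We may assume $y=0$ and $D>0$. Let $\rho=f-U$ and $\eta=\int_{B^c}f$. Then
$\int\rho=0$ and $m(\rho)=D$, and the minimality of $y$ gives $\rho\perp X$.
Since $\int_B\rho=-\eta$, \eqref{EL} yields the identity
\begin{equation}\label{exact}
Q=2\eta+q(\rho)\ .
\end{equation}
Using \eqref{log} with $s=\log D$, and $\|\rho\|_1\leq2$, we deduce
$2\eta\leq Q+4D+D\log(1/D)$. Under the hypothesis of (1), therefore,
$K\eta\leq1$.

The shell $1\leq|x|^n\leq1+\theta$ has measure $\theta$. Hence there is an $R$
with $1\leq R^n\leq1+\theta$ such that the mean of $f$ over the sphere $|x|=R$
is at most $\eta/\theta$. We apply Lemma~\ref{key} to $v(x)=R^{n/2}\rho(Rx)$.
For this function $m(v)=D$ and
$S\leq\eta+\frac{25}2R^{n/2}\eta/\theta\leq13\eta/\theta$, so
\begin{equation}\label{S}
(e^T+2/\theta)S^2\leq K\eta^2\leq\eta\ .
\end{equation}
Moreover $R^2\leq1+3\theta$ and $N(R^2-1)\leq4\theta$. By \eqref{exact},
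\begin{equation}\label{qv}
q(v)=R^2q(\rho)+N(R^2-1)D\leq(1+3\theta)Q-2\eta+4\theta D\ .
\end{equation}

The dilation almost preserves orthogonality to $X$. For $z\in X$ let
$z_R=R^{-n/2}z(\cdot/R)$. The generator of this unitary group satisfies
\[
\|x\cdot\nabla z+\nu z\|_2^2=\|x\cdot\nabla z\|_2^2-\nu^2\|z\|_2^2
\leq\lambda\|z\|_2^2\ .
\]
By Lemma~\ref{bessel},
$\|z_R-z\|_2\leq\sqrt\lambda\,(\log R)\|z\|_2\leq\pi\theta\|z\|_2$. As
$\langle v,z\rangle=\langle\rho,z_R-z\rangle$, we get
$\frac92m(v-Pv)\leq\frac92\pi^2\theta^2D\leq\theta D$. Thus \eqref{key1} and
\eqref{S} give $q(v)\geq(\gamma_{T,\theta}-\theta)D-\eta$. Comparison with
\eqref{qv} proves (1).

For (2), take $T=8$ and $\theta=1/100$. Then $K<5.4\cdot10^9$ and
$Q+4D+D\log(1/D)<3\cdot10^{-10}$. So (1) applies and gives
$0.069\,D\leq1.03\,Q$, whence $D\leq15Q$. By \eqref{key2}, \eqref{qv} and
$S^2\leq\eta$,
\[
\|\rho\|_1^2=R^n\|v\|_1^2\leq65\,(1.03\,Q+2.54\,D)\leq2600\,Q\ .
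\]
Since $q(\rho)\leq Q$, \eqref{grad} bounds the gradient term of $\tn\rho^2$ by
$47Q$. Adding the three terms proves (2).
\end{proof}

To remove the assumption that $D$ is small, we begin with symmetric decreasing
functions. Here it suffices to retain the terms discarded in the argument of
Carlen and Loss \cite{CLo}.

\begin{lm}[\bf The symmetric decreasing case]\label{radial}
If $f\in H^1$ is nonnegative and symmetric decreasing, with $\|f\|_1=1$, then
\[
m(f-U)\leq Q(f)+3\big(|m(f)-1|+2Q(f)\big)^2\ .
\]
\end{lm}

\begin{proof}
Let $\eta=\int_{B^c}f$ and $E=\int_{B^c}f^2$. Outside $B$, $f$ is at most its
mean $1-\eta$ over $B$, so $E\leq\eta(1-\eta)$. The first two radial Neumann
eigenfunctions of $B$ are $1$ and $U-1$, with eigenvalues $0$ and $\lambda$,
and $\int_B(U-1)^2=\nu$. The next eigenvalue is the square of the second
positive zero of $J_\nu$, which exceeds $\Lambda$. On $B$, write the
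orthogonal decomposition
\[
f=(1-\eta)+\beta(U-1)+z\ .
\]
Here $\beta\geq0$, since $f$ and $U$ are both decreasing. With the norms of
$z$ taken over $B$,
\[
Q(f)\geq\gamma\,m(z)+1-(1-\eta)^2-E\geq m(z)+\eta\ .
\]
It follows that
\[
\|f-U\|_2^2=\eta^2+E+\|z\|_2^2+\nu(\beta-1)^2\leq NQ(f)+\nu(\beta-1)^2\ .
\]
Also $\nu(\beta^2-1)=N(m(f)-1)-\|z\|_2^2+(2\eta-\eta^2-E)$, and so
\[
|\beta-1|\leq|\beta^2-1|\leq\frac N\nu\big(|m(f)-1|+2Q(f)\big)\ .
\]
Since $N/\nu\leq3$, the lemma follows.
\end{proof}

We connect a general $f\geq0$ to this case by {\em polarization}. For a
half-space $H$, let $\bar x$ be the reflection of $x$ in $\partial H$. Define
$f^H(x)=\max\{f(x),f(\bar x)\}$ for $x\in H$, and
$f^H(x)=\min\{f(x),f(\bar x)\}$ otherwise. We use the following facts from
\cite{BS,VS}. Polarization is a contraction in $L^2$. It maps nonnegative
functions in $H^1\cap L^1$ to such functions, and preserves $\|f\|_1$,
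$\|f\|_2$ and $\|\nabla f\|_2$. The symmetric decreasing rearrangement $f^*$ is
an $L^2$ limit of functions obtained from $f$ by finitely many polarizations.

If $H_s=\{x:x\cdot\omega<s\}$ for a unit vector $\omega$, then
$s\mapsto f^{H_s}$ is continuous in $L^2$ and tends to $f$ as $s\to\infty$.
This is clear for continuous $f\geq0$ of compact support, and follows in
general from the contraction property. Thus {\em $f$ can be joined to functions
arbitrarily close to $f^*$ by an $L^2$ continuous path of nonnegative
functions along which all three norms are constant.}

\begin{thm}[\bf Almost minimizers of $Q$]\label{core}
Let $f\in H^1$ be real, with $\|f\|_1=1$, $|m(f)-1|\leq10^{-6}$ and
$Q:=Q(f)\leq10^{-13}$. Then there is a $u=\pm U(\cdot-y)$ such that
\begin{equation}\label{core1}
\tn{f-u}^2\leq4000\,Q\ .
\end{equation}
For each $\varepsilon\in(0,1)$ there is a $Q_\varepsilon\in(0,10^{-13}]$,
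independent of $n$ and $f$, such that also
\begin{equation}\label{core2}
(1-\varepsilon)\gamma\,m(f-u)\leq Q\qquad\text{if}\quad Q\leq Q_\varepsilon\ .
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $f\geq0$. By the P\'olya--Szeg\H o inequality
$Q(f^*)\leq Q$, so Lemma~\ref{radial} gives $D(f^*)<4\cdot10^{-12}$. If
$D(f)>10^{-11}$, one of the paths just described contains a function
$\tilde f$ with $D(\tilde f)=10^{-11}$, $\|\tilde f\|_1=1$ and
$Q(\tilde f)=Q$. Lemma~\ref{local}(2) would then give
$10^{-11}\leq15\cdot10^{-13}$, which is false. Hence $D(f)\leq10^{-11}$, and
Lemma~\ref{local}(2) gives \eqref{core1} with the constant $2700$, as well as
$D(f)\leq15Q$.

Next choose $T$ and $\theta$, depending only on $\varepsilon$, so that
$\gamma_{T,\theta}-5\theta\geq(1+3\theta)(1-\varepsilon/2)\gamma$. Because
$D(f)\leq15Q$, the hypothesis of Lemma~\ref{local}(1) holds once $Q$ is below
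a threshold depending only on $\varepsilon$. This gives \eqref{core2} with
$\varepsilon/2$ in place of $\varepsilon$.

For general $f=f_+-f_-$, we may assume that $\alpha:=\|f_-\|_1\leq\frac12$.
Then
\[
Q=Q(f_+)+Q(f_-)+2\alpha(1-\alpha)\ ,
\]
so $\alpha\leq Q$ and $q(f_-)\leq Q$. If $Q=0$ then $f_-=0$. Otherwise
\eqref{log} with $s=\log(1/Q)$ gives
\begin{equation}\label{neg}
m(f_-)\leq\frac{2Q}{\log(1/Q)}\leq Q\ ,
\end{equation}
and then $\tn{f_-}^2\leq7Q$ by \eqref{grad}. Apply the first part of the proof
to $|f|$, which has the same three norms as $f$, and write
$f-u=(|f|-u)-2f_-$. Since $(\sqrt{2700}+2\sqrt7)^2<4000$, we obtain
\eqref{core1}. By \eqref{neg}, $m(f_-)/Q\to0$ uniformly as $Q\to0$, so
\eqref{core2} holds after the threshold is decreased.
\end{proof}

\section{Proofs of Theorems \ref{dual} and \ref{primal} concerning the
remainders}\label{sec5}

\begin{proof}[Proof of Theorem \ref{dual}, parts (1) and (2)]
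Normalize $g$ as in \eqref{dualQ}, and let $I=(N+1)\delta_*(g)$. Suppose that
$I<10^{-13}$, and take $f$ with $\|f\|_1=1$ and
\[
I':=Nm(f-G)+Q(f)<10^{-13}\ .
\]
Since $m(G)=1$ and $m(f-G)<10^{-13}$, we have $|m(f)-1|\leq10^{-6}$. Let $u$ be
given by Theorem~\ref{core}. Then $\lambda u/|B|\in\M_*$, so
\begin{equation}\label{tri}
d_*(g)^2\leq\left(\sqrt{m(G-f)}+\sqrt{m(f-u)}\right)^2
\leq\Big(\frac1N+4000\Big)I'\ .
\end{equation}
Letting $I'\to I$ gives $I\geq d_*(g)^2/4001$. If instead $I\geq10^{-13}$, we
use $d_*(g)\leq1$. In both cases $I\geq10^{-13}d_*(g)^2$, and (1) follows
since $N+1\leq5n/2$.

For (2), choose $d_0$ with $2d_0^2\leq Q_\varepsilon$. If
$I\geq Q_\varepsilon$ there is nothing to prove, since $(N+1)\Gamma_n^*\leq2$.
Otherwise we may take $I'<Q_\varepsilon$, and \eqref{core2} allows us to
replace $4000$ by $1/((1-\varepsilon)\gamma)$ in \eqref{tri}. Hence
\[
I\geq(1-\varepsilon)\frac{N\gamma}{N+\gamma}\,d_*(g)^2\ ,
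\]
which is (2) by \eqref{Gammas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primal}, parts (1) and (2)]
The statements are invariant under $f\mapsto af(b\,\cdot)$, so we may assume
that $\|f\|_1=m(f)=1$. Then $\|\nabla f\|_2^2\geq\lambda\nu$, and
$Q(f)=\nu\delta(f)$ by \eqref{Qdelta}. If $Q(f)\leq10^{-13}$, the infimum in
(1) is at most $4000\,Q(f)$ by \eqref{core1}. In any case it is at most $3$,
as the choice $u=0$ shows. It is therefore always at most
$3\cdot10^{13}\,Q(f)\leq10^{14}\,n\,\delta(f)$, which proves (1).

For (2), take $2d_0^2\leq Q_\varepsilon$ again. Either
$Q(f)\geq Q_\varepsilon\geq\gamma\,d(f)^2$, or \eqref{core2} gives
$Q(f)\geq(1-\varepsilon)\gamma\,d(f)^2$. Now divide by $\nu$.
\end{proof}

\begin{proof}[Proof of part (3) of both theorems]
Let $n\geq2$, and let $v$ be the Dirichlet eigenfunction
\[
v(x)=c\,x_1x_2\,|x|^{-\nu-1}J_{\nu+1}(j_{\nu+1}|x|)\,1_B(x)\ ,
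\]
with $c$ chosen so that $m(v)=1$. Then $q(v)=\gamma$ and $\int v=0$. Put
$f_s=U+sv$ for small $s>0$. In $B$ we have $U\geq c_1(1-|x|)^2$ and
$|v|\leq c_2(1-|x|)$, with positive constants depending on $n$. So the negative
part of $f_s$ has integral $O(s^3)$, and
\[
\|f_s\|_1=1+O(s^3)\ ,\qquad m(f_s)=1+s^2\ ,\qquad q(f_s)=-1+\gamma s^2\ .
\]
By \eqref{delta}, $\delta(f_s)=\Gamma_ns^2+O(s^3)$.

The map $(a,b,y)\mapsto aU(b(\cdot-y))$ is $C^1$ into $H^1\cap L^1$. Its
differential at $(1,1,0)$ is injective, with range $Y$ spanned by $U$,
$x\cdot\nabla U$ and $X$. Convergence of elements of $\M$ to $U$, in any of the
three norms, forces convergence of the parameters. Hence, in each norm,
\[
{\rm dist}(f_s,\M)=s\,{\rm dist}(v,Y)+o(s)\ .
\]
The projection onto functions that are odd in both $x_1$ and $x_2$ is a
contraction in each norm. It fixes $v$ and annihilates $Y$, so
${\rm dist}(v,Y)$ is the norm of $v$. In particular $d(f_s)=s+o(s)$, and
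$\Gamma_n$ is optimal. Furthermore $\|\nabla v\|_2^2\geq\lambda\nu$, and
\eqref{log} with parameter $3$ gives $\|v\|_1^2\geq e^{-3}$. Thus no constant
larger than $4e^3/n$ is possible for any one of the three terms in
Theorem~\ref{primal}(1).

For the dual inequality, let $G_s$ be the positive multiple of
$U+s(1+\gamma/N)v$ with $m(G_s)=1$, and let $g_s=\lambda G_s/|B|$. As
$\M_*\subset\M$, we have $d_*(g_s)=(1+\gamma/N)s+o(s)$. The trial function
$f_s/\|f_s\|_1$ in \eqref{dualQ} gives
\[
(N+1)\delta_*(g_s)\leq\Big(\frac{\gamma^2}N+\gamma\Big)s^2+O(s^3)
=\frac{N\gamma}{N+\gamma}\,d_*(g_s)^2+o(s^2)\ ,
\]
so $\Gamma_n^*$ is optimal.

For $n=1$, use $v=\sin(2\pi x)1_B$, which is not in $Y$. The same construction
gives deficits $O(s^2)$ and distances of order $s$, so the power $2$ is optimal
in this case too.
\end{proof}

\begin{remark}[\bf On the best global constants]
The value $\kappa=10^{-14}$ is surely far from the truth, and we have not
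determined the best constants in part (1) of the two theorems. One cannot
simply drop the restriction $d(f)\leq d_0$ from Theorem~\ref{primal}(2). For
$f=U+U(\cdot-y)$ with $|y|>2$ we have $\delta(f)=2^{2/n}-1$, and
$d(f)^2\to\frac12$ as $|y|\to\infty$. For large $n$ the limiting quotient is
asymptotic to $(4\log2)/n$. This is smaller than $\Gamma_n$, because
$j_{\nu+1}-j_\nu\to1$ and $j_\nu/\nu\to1$ give $n\Gamma_n\to4$.
\end{remark}

\end{document}
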